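\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Bin}{Bin}

\title{Rationed Probing:\\ Optimal Scan Costs for Variable-Length Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conway, Koml\'os, and Kuszmaul recently extended linear probing to items of arbitrary lengths. At load factor $1-\eps$, their table has amortized expected scan cost $O(|x|/\eps)$ for positive queries, $O(1/\eps)$ for negative queries, and $O(|x|\eps^{-1}\log^{1+\delta}|x|)$ for updates.

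We give a table, in the same model, in which every insertion, deletion, and positive query has expected scan cost $O(|x|/\eps)$, and every negative query has expected scan cost $O(1)$. The bounds are not amortized, they hold at all load factors simultaneously, and they carry over to the cache-oblivious model without a large cache. We also prove matching lower bounds for tables with arbitrary encodings and little memory outside the array. These apply when words have at least $1/\eps$ bits and items have at least $\eps^{-1}\log m$ bits, where $m$ is the table size. The update lower bound assumes that an insertion starts at a cell chosen by hashing. The main algorithmic idea is a placement rule that rations free cells according to elapsed time and distance traveled.
\end{abstract}

\section{Introduction}

A linear-probing hash table serves each operation from one interval of its array. The length of this interval, the operation's \emph{scan cost}, controls the number of cache misses for every block size at once. For one-word items at load factor $1-\eps$, graveyard hashing~\cite{BKK} achieves scan cost $O(1/\eps)$ in expectation.

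When items have different lengths, one would like an item $x$ of $|x|$ words to cost only $|x|$ times as much, whatever else the table contains. Conway, Koml\'os, and Kuszmaul~\cite{CKK} came close to this with \emph{Catalan hashing}. Their main theorem~\cite[Theorem~1.4]{CKK} gives, for any constant $\delta>0$, amortized expected scan cost $O(|x|/\eps)$ for positive queries, $O(1/\eps)$ for negative queries, and
\[
O\big(|x|\,\eps^{-1}\log^{1+\delta}|x|\big)
\]
for insertions and deletions. To our knowledge, these are the best bounds known.

The logarithmic factor comes from a backup table that gives each size class its own share of the array. The shares must have a finite sum, so most of them are small. Is this loss inherent? More generally, what is the right cost for each operation?

\paragraph{This Paper: Optimal Scan Costs.}
We remove the logarithmic factor and the amortization, and we make negative queries independent of the load factor.

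\begin{theorem}[Dynamic Hashing at Every Load]\label{thm:main}
There is an $m$-cell hash table for variable-length items, with $O(1)$ metadata bits per cell and $O(\log m)$ bits of global state, that has the following guarantee. Fix any operation sequence that keeps the load factor below $1$. If the load factor is at most $1-\eps$ before and after an operation, then the expected scan cost of that operation is
\begin{enumerate}
\item $O(|x|/\eps)$ for an insertion, deletion, or positive query of an item $x$;
\item $O(1)$ for a negative query.
\end{enumerate}
The table is not given $\eps$, and queries never modify it.
\end{theorem}

The external-memory bounds of~\cite[Corollary~1.5]{CKK} need a cache of $\Omega(B+s_{\max}\eps^{-2}\log^3m)$ words, where $s_{\max}$ is the largest item length. Ours need only the working set that is assumed there for static tables.

\begin{corollary}[External Memory]\label{cor:em}
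Suppose the cache holds the operand, one other key, and a sufficiently large constant number of blocks. The table of Theorem~\ref{thm:main} is cache-oblivious. For every block size $B\le m$, each insertion, deletion, or positive query of $x$ takes $1+O(|x|/(\eps B))$ expected I/Os, and each negative query takes $1+O(1/B)$.
\end{corollary}

The paper has four parts. Parts 1--3 build the table, and Part 4 proves the lower bounds.

\paragraph{Part 1: Rationed Probing (Dynamic, Low Load Factor).}
A short insertion cannot afford to move a long item. In~\cite{CKK}, it overwrites part of the long item, and erasure codes and backup copies repair the damage. We instead have every item leave enough room for later ones.

Taking every other free slot is not enough, because a region crossed by several long items would have almost nothing left. So we give each slot a fixed rank in $[0,1)$, and we keep a clock $\tau$ that rises from $1/2$ to $1$ as words are inserted. To place its next word, an item walks forward from its previous word. After walking a distance $d$, it accepts a free slot only if
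\[
\text{rank}\ \le\ \tau-1/\sqrt d .
\]
Thus new slots become available everywhere as time passes, and they are offered first to items that have walked far.

We show in Theorem~\ref{thm:tapes} that, at a small constant load factor, the words of $x$ lie within distance $\lambda|x|$ of its hash with probability $1-O(e^{-\Omega(\sqrt\lambda)})$. No word ever moves, and there are no size classes. The bound also holds when a key returns many times with longer values, although its hash is then correlated with the layout.

\paragraph{Part 2: Constant-Cost Negative Queries (Static, High Load Factor).}
For static sets we use the anti-Robin-Hood layout of~\cite{CKK}. The expected cost of this layout grows with $1/\eps$, but only because a few items end far from their hashes. We show that, at any load, only $O(\sqrt t)$ of any $t$ consecutive cells are expected to start items that extend past those cells. The far items are therefore rare enough to be recorded in a sequence of small filters, using $O(1)$ bits per cell in total. A negative query consults these filters as it scans, and stops after $O(1)$ expected cells (Theorem~\ref{thm:static}).

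\paragraph{Part 3: The Full Table (Dynamic, High Load Factor).}
We combine the two structures using the architecture of~\cite{CKK}: a large static table, a small interleaved buffer for insertions, and periodic rebuilds. One bit per cell lets most negative queries skip the buffer. We space the rebuilds according to the current free space and give their schedule a random phase, which yields a bound for each individual operation.

\paragraph{Part 4: Lower Bounds.}
Since the table of~\cite{CKK} stores codewords, a convincing lower bound must allow arbitrary encodings. Call a table \defn{anchored} if the first cell that an insertion probes is determined by the random seed, the inserted item, and the types and lengths of the earlier updates. Ordinary linear probing is anchored, and so is the table of Theorem~\ref{thm:main}.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Let each cell have $w$ bits and a fixed number of metadata bits. There is a constant $c>0$ for which the following holds. Suppose that
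\[
1/w\le\eps\le c,\qquad \ell w\ge\eps^{-1}\log m,\qquad g+1\le c\cdot\min\{\ell w,\ \eps^2m/\ell\}.
\]
Consider any always-correct table that supports load factor $1-\eps$ and keeps $g$ bits outside the array between operations. Even when all items have length $\ell$:
\begin{enumerate}
\item positive queries require amortized expected scan cost $\Omega(\ell/\eps)$;
\item if the table is anchored, then some sequence of insertions and deletions requires amortized expected scan cost $\Omega(\ell/\eps)$ per update.
\end{enumerate}
Neither bound assumes anything about the cost of the other kind of operation.
\end{theorem}

The condition $\eps\ge1/w$ is necessary, because below it the uncounted metadata bits can serve as free space. For $\eps<1/w$ we show that the answer becomes $\Theta(\ell w)$ (Section~\ref{sec:together}). The condition on $\ell w$ ensures that the roughly $\log m$ bits per item saved by quotienting~\cite{Cleary} do not exceed the free space. We do not determine the optimal cost for shorter items, or the optimal update cost for tables that are not anchored. Our upper bounds are in expectation, and, as in~\cite{CKK}, an occasional rebuild reads the whole array.

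\paragraph{Paper Outline.}
Section~\ref{sec:prelim} gives the model. Sections~\ref{sec:tapes}--\ref{sec:lower} contain Parts 1--4, in order. Appendix~\ref{app:rebuild} implements the rebuild.

\subsection{Additional Related Work}

Thorup~\cite{Thorup} analyzed linear probing with strings stored contiguously, where the cost depends on the second moment of the lengths. Memory reallocation~\cite{Jin} also packs variable-size objects at high load, but it does not require an object to stay near a hash location.

Skipping free slots for the benefit of later insertions is an idea from the study of one-word items. It appears in elastic hashing~\cite{FKK} and, for scan cost, in the work of Zamir~\cite{Zamir} and of Krapivin, Kuszmaul, and Wang~\cite{KKW}. Those papers study high loads, whereas our rule addresses the interaction between lengths at a constant load. The $\Omega(\eps^{-1}\sqrt{\log\eps^{-1}})$ bound of~\cite{KKW} does not apply to our full table, whose rebuilds move items in bulk.

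Per-cell bits that end unsuccessful searches early go back at least to the pass bits discussed by Amble and Knuth~\cite{AK}. Our filters are local versions of counting Bloom filters~\cite{Bloom,Fan}. Randomizing rebuild times to remove amortization is a known technique; see, for example,~\cite{BKZ}.

For indivisible one-word items, the $\Omega(1/\eps)$ bound on average displacement is classical~\cite{Peterson,Knuth}. It can be proved by counting items that must leave overfull intervals, as in~\cite[Lemma~5.1]{HKLWYZ}. Our query lower bound is an information-theoretic version of that argument. Its union bound over the states of internal memory follows work on external hashing~\cite{WYZ}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The Model.}
We follow~\cite{CKK}. The table is a circular array of $m$ cells. Each cell holds a word of $w=\Omega(\log m)$ bits and $O(1)$ metadata bits. An item $x$ is a string of $|x|\ge1$ words encoding a key and then a value, and the encoding of keys is prefix-free. The \defn{volume} of a set $S$ is $\Vol(S)=\sum_{x\in S}|x|$, and its load factor is $\Vol(S)/m$.

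A query is given a key and returns its value if the key is present. Insertions add absent keys and deletions remove present ones. The operation sequence is fixed in advance. A fully random hash function assigns each key a uniform value $h(k)\in[0,1)$, along with any other independent random choices we need. As in~\cite{CKK}, hash values are treated as reals that fit in $O(1)$ words, and the operand is available at no cost. Logarithms are base $2$, and we make no attempt to optimize constants.

\paragraph{Scan Cost and Travel.}
The \defn{window} of an operation is a shortest cyclic interval containing all the cells it accesses. The \defn{scan cost} is the length of the window. Apart from rebuilds, our operations use $O(1)$ heads that start at a common cell. Their \defn{travel} is one plus the total distance the heads move, which is an upper bound on the scan cost.

In external memory we rotate the array by an independent uniform offset. An operation with travel $L$ takes one I/O unless a block boundary lies within distance $L$ of its start. That event has probability $O(L/B)$, and the operation then takes $O(1+L/B)$ I/Os. Hence travel $L$ gives $1+O(L/B)$ expected I/Os.

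\paragraph{A Binomial Estimate.}
Write $z^+=\max\{z,0\}$. If $K\sim\Bin(n,p)$ with $p\le1/2$ and mean $\mu$, then
\begin{equation}\label{eq:bin}
\E(K-\mu)^+=\E(\mu-K)^+\ge\tfrac18\min\{\mu,\sqrt\mu\}.
\end{equation}
Indeed, the variance $s^2$ is at least $\mu/2$, and the fourth central moment is at most $3s^4+s^2$. H\"older's inequality gives $\E|K-\mu|\ge s^3/\sqrt{3s^4+s^2}\ge\frac12\min\{s^2,s\}$.

\section{Rationed Probing (Dynamic, Low Load)}\label{sec:tapes}

This section solves an allocation problem on a circle of $N$ \defn{slots}, where $N$ is a power of two. Each key $k$ has a home slot $b(k)$ and an initially empty \defn{tape}, which is a linked list of entries holding one word each. A \defn{request} $(k,\ell)$ asks us to extend the tape of $k$ to $\ell$ entries, if it is shorter. Many requests may name the same key. The requested lengths sum to at most $\alpha N$, where $\alpha=2^{-14}$.

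Each slot has one regular entry and one overflow entry. A slot is \defn{free} if its regular entry is unused.

\subsection{The Placement Rule}

The \defn{rank} $r(p)\in[0,1)$ of slot $p$ is obtained by reversing the $\log N$ bits of $p$ and dividing by $N$. (This is the van der Corput sequence.) If $D\le N$ is a power of two, then any $D$ consecutive slots have all residues modulo $D$. They therefore have exactly one rank in each interval $[i/D,(i+1)/D)$.

During the $i$-th request $(k_i,\ell_i)$, the \defn{clock} has the value
\[
\tau_i=\frac12+\frac{\ell_1+\dots+\ell_i}{2\alpha N}\ \in[1/2,1].
\]
Each key has a cursor, initially at its home. A tape gains one entry per \defn{step}. In a step at clock value $\tau$, the cursor moves from its position $p$ to the first free slot $p+d$, with $d\ge1$, such that
\begin{equation}\label{eq:rule}
r(p+d)\le\tau-1/\sqrt d,
\end{equation}
and takes that slot. The step has \defn{length} $d$ and \defn{covers} the slots $(p,p+d]$.

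If the cursor completes a full lap, the step ends at the home slot without taking it, and the cursor never moves again. That entry and all later entries of the tape come from the overflow entries, which are handed out in order using one global pointer. There are enough of them, so every request succeeds.

The \defn{span} $\sigma_k(\ell)\le N$ is the total length of the first $\ell$ steps of $k$. Creating, reading, or writing the first $\ell$ entries of the tape requires travel over $O(\sigma_k(\ell))$ slots.

\begin{theorem}[Tapes Have Linear Span]\label{thm:tapes}
Fix the requests and two keys $k,k'$. Suppose that every home takes each value with probability at most $2/N$. Suppose also that the homes of the keys other than $k,k'$ are independent of each other and of the pair $(b(k),b(k'))$. Then, for every $\ell$ up to the final length of the tape of $k$ and every $\lambda\ge1$,
\[
\Pr[\sigma_k(\ell)>\lambda\ell]=O\big(e^{-\Omega(\sqrt\lambda)}\big).
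\]
In particular, $\E[\sigma_k(\ell)]=O(\ell)$.
\end{theorem}

The homes of $k$ and $k'$ may be correlated. Later, this will let us condition on a collision between them.

\subsection{Analysis}

Throughout, $D\ge2^{14}$ is a power of two. We first show that a long step can only be caused by many different keys.

\begin{lemma}[Witnesses]\label{lem:witness}
Suppose that a step from $p$ at clock value $\tau$ has length greater than $2D$. Then at least $(\sqrt D-2)/8$ distinct keys took a slot in $(p,p+2D]$ during a request with clock value in $[\tau-2/\sqrt D,\tau]$.
\end{lemma}

\begin{proof}
No step is longer than $N$, so $I=(p+D,p+2D]$ consists of $D$ distinct slots. At least $\sqrt D-2$ of them have rank in $[\tau-2/\sqrt D,\ \tau-1/\sqrt D]$. These slots satisfy~\eqref{eq:rule} and were passed over, so they were not free.

Suppose one of them was taken by a step of length $d'$ at clock value $\tau'\le\tau$. By~\eqref{eq:rule},
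\[
\tau-2/\sqrt D\le\tau'-1/\sqrt{d'}.
\]
Hence $\tau'\ge\tau-2/\sqrt D$ and $d'\ge D/4$. A cursor makes at most one lap, so it visits $I$ in at most two stretches. In each stretch it takes at most four slots by steps of length at least $D/4$. Thus each key accounts for at most eight of the slots.
\end{proof}

A witness either has its home nearby or has itself made long steps. We now turn this alternative into a recursion.

Let $L_D$ be the set of slots covered by steps of length greater than $2D$, over the whole request sequence. Call a slot $z$ \defn{$D$-crowded} if the following holds for some interval
\[
U=\big[2u/\sqrt D,\ (2u+4)/\sqrt D\big],\qquad u\in\mathbb Z,\quad 0\le u<\sqrt D:
\]
at least $\sqrt D/10$ keys $y\notin\{k,k'\}$ have a request $(y,\ell)$ whose clock value is in $U$ and for which $b(y)$ is within distance $12D\ell$ of $z$. Let $G_D$ be the set of $D$-crowded slots. This set depends only on the homes of keys other than $k,k'$.

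For a set $A$ of slots, let $\MM(A)$ be the union of all arcs in which $A$ has density at least $1/3$. The whole circle counts as an arc. We have $A\subseteq\MM(A)$ and
\begin{equation}\label{eq:max}
|\MM(A)|\le6|A|.
\end{equation}
This is the Hardy--Littlewood maximal inequality. It holds because a minimal subfamily of arcs with the same union covers each slot at most twice.

\begin{lemma}\label{lem:recursion}
For every choice of homes, $L_D\subseteq G_D\cup\MM(L_{2D})$.
\end{lemma}

\begin{proof}
Let $z$ be covered by a step of length $d>2D$. If $d>4D$, then $z\in L_{2D}$. So assume $d\le4D$, and consider a witness $y$ from Lemma~\ref{lem:witness}. During some request $(y,\ell)$, it took a slot $q$ within distance $4D$ of $z$. The arc $J=(b(y),q]$ is a union of at most $\ell$ steps.

Suppose $|J|>8D\ell$ for some witness. Steps of length at most $4D$ cover less than half of $J$, so $L_{2D}$ covers more than half. Extending $J$ forward by at most $4D\le|J|/2$ slots gives an arc that contains $z$ and in which $L_{2D}$ has density at least $1/3$. Thus $z\in\MM(L_{2D})$.

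Otherwise, every witness has its home within distance $8D\ell+4D\le12D\ell$ of $z$. The clock values of their requests lie in a single interval $U$. After discarding $k$ and $k'$, at least $(\sqrt D-2)/8-2\ge\sqrt D/10$ witnesses remain. Thus $z\in G_D$.
\end{proof}

\begin{lemma}\label{lem:crowded}
$\E|G_D|=O\big(N\sqrt D\,e^{-\sqrt D/60}\big)$.
\end{lemma}

\begin{proof}
Fix $z$ and $U$. The requests with clock value in $U$, apart from the first one, have total length at most $2\alpha N\cdot4/\sqrt D$. A request $(y,\ell)$ has its home within distance $12D\ell$ of $z$ with probability at most $50D\ell/N$. The number of qualifying keys is therefore a sum of independent indicators, one per key, with mean at most
\[
1+400\alpha\sqrt D\le\sqrt D/20.
\]
By a Chernoff bound, it reaches $\sqrt D/10$ with probability at most $e^{-\sqrt D/60}$. Now sum over $z$ and $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tapes}]
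Define $\widehat L_D=\emptyset$ for $D\ge N$, and $\widehat L_D=G_D\cup\MM(\widehat L_{2D})$ for $D<N$. Since $L_D$ is empty for $D\ge N$, Lemma~\ref{lem:recursion} gives $L_D\subseteq\widehat L_D$ by downward induction. By~\eqref{eq:max} and Lemma~\ref{lem:crowded},
\[
\E|\widehat L_D|\le\sum_{i\ge0}6^i\,\E|G_{2^iD}|=O\big(Ne^{-\sqrt D/100}\big).
\]
If $\sigma_k(\ell)>4D\ell$, then steps of length greater than $2D$ cover more than half of the arc $(b(k),b(k)+\sigma_k(\ell)]$. In that case $b(k)+1\in\MM(\widehat L_D)$. The set $\widehat L_D$, unlike $L_D$, is independent of $b(k)$. Therefore
\[
\Pr[\sigma_k(\ell)>4D\ell]\le\frac2N\cdot6\,\E|\widehat L_D|=O\big(e^{-\sqrt D/100}\big).
\]
Take $D$ to be the largest power of two that is at most $\lambda/4$. For $\lambda<2^{16}$ the claim is trivial.
\end{proof}

\section{Constant-Cost Negative Queries (Static, High Load)}\label{sec:static}

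In this section we store a fixed set $S$ with $\Vol(S)<m$. Items may later be marked \defn{dead}, but they stay in place. The home of a key is the cell $c(k)=\lfloor mh(k)\rfloor$.

\subsection{The Layout}

We use the anti-Robin-Hood layout of~\cite[Section~7.2]{CKK}, treating items with the same home as one unit. The \defn{group} of cell $c$ is the concatenation, in hash order, of the items with home $c$. Let $a_c$ be its length.

Since $\sum_ca_c<m$, there is a cell $e$ such that every interval ending at $e$ is home to fewer words than it has cells. One may take the first minimizer of $\sum_{i\le e}(a_i-1)$. Sweep once around the array, starting after $e$ with an empty stack. At each cell, push its group if that group is nonempty. Then write the next word of the top group, if there is one, and pop the group when it is finished. The stack is empty at the end.

A nonempty group $c$ starts at cell $c$ and ends at cell $c+R_c-1$, where
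\begin{equation}\label{eq:span}
R_c=\min\{t\ge1: a_c+\dots+a_{c+t-1}\le t\}.
\end{equation}
The inequality in~\eqref{eq:span} is an equality at $t=R_c$.

Metadata bits mark empty cells, the first and last cell of each group, the last cell of each item, and the cells of dead items. Groups are properly nested. So a scan from $c$ can pick out the words of group $c$ by counting the nesting depth, and can compare each of its items with a query key on the fly.

The next lemma is the bound of~\cite[Theorem~1.3]{CKK}, with their argument adapted to groups.

\begin{lemma}\label{lem:arch}
For $x\in S$, we have $\E[R_{c(x)}]\le|x|\,m/(m-\Vol(S))$.
\end{lemma}

\begin{proof}
Write $c=c(x)$ and $R=R_c$. For $y\ne x$, let $R^y\le R$ be the value of $R$ when $y$ is removed. If $c(y)\notin[c,c+R^y)$, then $R=R^y$. By independence, it follows that $\Pr[c(y)\in[c,c+R)]\le\E[R^y]/m\le\E[R]/m$. Since $R$ equals the volume with homes in $[c,c+R)$, we get $\E[R]\le|x|+\E[R]\Vol(S)/m$.
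\end{proof}

For an interval $I$, let $Z(I)$ be the number of groups that start in $I$ and are unfinished at the end of $I$. By~\eqref{eq:span}, it depends only on the items with homes in $I$. The following bound does not depend on the load or on the item lengths.

\begin{lemma}[Few Groups Are Unfinished]\label{lem:unfinished}
If $I$ is a fixed interval of $t\le m/3$ cells, then for every integer $z\ge0$,
\[
\Pr[Z(I)\ge z]\le\Big(1-\frac1{8\sqrt t}\Big)^z.
\]
\end{lemma}

\begin{proof}
Reveal the groups from right to left, starting at the last cell of $I$. Let $X_j$ be the total length of the first $j$ groups revealed, minus $j$. By~\eqref{eq:span}, the $j$-th group is unfinished exactly when $X_j>X_i$ for all $0\le i<j$. Call such a $j$ a record. It suffices to show that, at time $0$ or at any record $j\le t$, the next $t$ steps contain no record with conditional probability at least $1/(8\sqrt t)$.

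At such a time $X_j\ge0$, so the unrevealed items have volume at most $m-j$. Their homes are independent and uniform among the remaining $m-j\ge2t$ cells. We may assume that some items remain. Let $\nu_1,\dots,\nu_t$ be the lengths of the next $t$ groups, and let $V$ be their sum. Then $\E V\le t$.

Tak\'acs's ballot theorem~\cite{Takacs} states that, for exchangeable nonnegative integers $\nu_1,\dots,\nu_t$ with sum $V$,
\[
\Pr[\nu_1+\dots+\nu_i<i\text{ for all }i\le t\mid V]=(1-V/t)^+.
\]
On this event there is no new record.

Let $K$ be the number of items in these $t$ groups. It is binomial with success probability at most $1/2$; let $\mu$ be its mean. If $\bar s\ge1$ is the average length of an unrevealed item, then $\E[V\mid K]=\bar sK$ and $\bar s\mu\le t$. In particular $\mu\le t$. Jensen's inequality and~\eqref{eq:bin} give
\[
\E(1-V/t)^+\ge\E(1-\bar sK/t)^+\ge\E(1-K/\mu)^+\ge\frac1{8\sqrt t}.\qedhere
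\]
\end{proof}

\subsection{Filtering the Far Items}

Let $t_j=2^{10j}$ and $u_j=2^{4j}$. There is one filter \defn{level} for each $j\ge1$ with $t_j<m$. Every cell holds a counter with values in $\{0,1,2\}$, and level $j$ owns the counters in cells congruent to $2^{j-1}$ modulo $2^j$. Different levels own disjoint counters. Any $u_j$ cyclically consecutive cells contain at least $2^{3j-1}$ counters of level $j$.

At each level $j$, a key $k$ uses its hash to \defn{pick} $11$ counters of that level from $[c(k),c(k)+u_j)$, independently and uniformly. An item $x\in S$ is \defn{registered} at level $j$ if $R_{c(x)}>t_j$. Initially, each counter holds the number of items registered at its level that picked it, capped at $2$.

\paragraph{Searching.}
A search for $k$ fails at once if no group starts at $c(k)$. Otherwise it scans that group for a live item with key $k$, and fails if the group ends without one. In addition, whenever it has scanned $t_j$ cells and the group has not ended, it reads the counters that $k$ picked at level $j$. If any of them is zero, the search fails.

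\paragraph{Deleting.}
To delete $x$, scan its group, marking $x$ dead and learning $R_{c(x)}$. At each level where $x$ is registered, reset to $0$ every counter picked by $x$ that has value $1$. Counters with value $2$ never change.

\begin{theorem}[The Static Table]\label{thm:static}
Searches are always correct. Finding or deleting a live item $x$ has expected travel $O(|x|m/(m-\Vol(S)))$. Searching for a key that has no live item has expected travel $O(1)$, even if that key has a dead item.
\end{theorem}

\begin{proof}
A counter with value $1$ was picked by only one registered item, and only the deletion of that item resets it. So a live item has nonzero counters at every level where it is registered, and searches are correct. Finding or deleting $x$ has travel $O(R_{c(x)})$, which is bounded by Lemma~\ref{lem:arch}.

Now let $k$ have no live item, and condition on $c=c(k)$. If a counter picked by $k$ at level $j$ is nonzero, then it was also picked by an item with a different key that is registered at level $j$. The home of such an item is within distance $u_j$ of $c$. Let $Y_j$ be the number of items with keys other than $k$ that are registered at level $j$ and have homes this close to $c$. The picks of $k$ are independent of all homes and of the other picks. So the probability $\pi_j$ that all of them are nonzero satisfies
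\[
\pi_j\le\E\big[(11\,Y_j/2^{3j-1})^{11}\big].
\]

Let $I^-=[c-u_j,c)$ and $I^+=(c,c+u_j]$. The group of each item counted by $Y_j$ starts at $c$, or is counted by $Z(I^-)$ or $Z(I^+)$. Hence
\[
Y_j\le\big(1+Z(I^-)+Z(I^+)\big)\,n_j,
\]
where $n_j$ is the largest number of keys other than $k$ that share a home in $[c-u_j,c+u_j]$. Neither interval contains $c$, so we may apply Lemma~\ref{lem:unfinished} to $S$ with the item of $k$ removed. It gives $\|Z(I^\pm)\|_{22}=O(\sqrt{u_j})=O(4^j)$. Also $\|n_j\|_{22}=O(j)$, since $n_j$ is a maximum of $O(u_j)$ binomials of mean at most $1$. By Cauchy--Schwarz, $\|Y_j\|_{11}=O(j4^j)$, and so $\pi_j=O(j^{11}2^{-11j})$.

The search goes beyond $t_j$ cells only if all its level-$j$ counters are nonzero. Its expected travel is therefore
\[
O\Big(t_1+\sum_j t_{j+1}\pi_j\Big)=O\Big(\sum_{j\ge1}j^{11}2^{-j}\Big)=O(1).\qedhere
\]
\end{proof}

\section{The Full Table (Dynamic, High Load)}\label{sec:dynamic}

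We now prove Theorem~\ref{thm:main}. Rebuilds divide the operation sequence into \defn{epochs}. The division into a static table and an interleaved buffer follows~\cite[Section~8]{CKK}, as does the idea of reusing the space of a deleted key when that key returns.

\subsection{Layout and Rebuild Schedule}

A buffer slot consists of $\kappa=O(1)$ cells. It holds its rank, its two tape entries, and one entry of a directory.

Suppose an epoch starts with live set $S$ and free space $f=m-\Vol(S)$. Let $N$ be the largest power of two that is at most $f/(2\kappa)$, or $0$ if there is none. We use $N$ slots as a buffer, which starts empty. The other $m'=m-\kappa N$ cells hold the static table of Section~\ref{sec:static} on $S$. Note that $m'-\Vol(S)\ge f/2$ and $m'\ge\max\{N,m/2\}$.

A key has static home $c(k)=\lfloor m'h(k)\rfloor$ and home slot $b(k)=\lfloor c(k)N/m'\rfloor$. Each slot is a given key's home with probability at most $2/N$. Place slot $p$ just after the last static cell $c$ with $\lfloor cN/m'\rfloor=p$. This stretches distances in the static table by a constant factor. Put $P=m/N=O(m/f)$. Consecutive slots are $O(P)$ cells apart, and $b(k)$ is within $O(P)$ cells of $c(k)$.

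\paragraph{When to Rebuild.}
Let $C=8\kappa/\alpha$. We keep a rebuild counter whose initial value is uniform in $\{0,\dots,m-1\}$. An update of $x$ adds $\lceil Cm|x|/\phi\rceil$ to it, where $\phi$ is the smaller of the amounts of free space before and after the update. If the counter reaches or passes a new multiple of $m$, we carry out the update as part of a rebuild. Only the residue of the counter modulo $m$ is stored.

\begin{lemma}\label{lem:schedule}
An update of $x$ with load factor at most $1-\eps$ before and after it causes a rebuild with probability $O(|x|/(\eps m))$. In an epoch that starts with free space $f$, the updates that do not cause a rebuild have total length at most $\alpha N$, and the free space stays below $2f$.
\end{lemma}

\begin{proof}
The increments are fixed by the operation sequence, so the counter is uniform modulo $m$ before each update. Since $\phi\ge\eps m$, the first claim follows.

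Within an epoch, the updates that do not cause a rebuild satisfy $\sum C|x|/\phi<1$. If the first $i-1$ of them have total length less than $2f/C$, then each of the first $i$ has $\phi<2f$. Hence the first $i$ also have total length less than $2f/C$. By induction this bound holds for all of them. If $N>0$, then $N>f/(4\kappa)$, so $2f/C<\alpha N$. If $N=0$, then $2f/C<1$ and there are no such updates.
\end{proof}

\subsection{Operations Within an Epoch}

The \defn{directory} is an ordinary linear-probing table on the slots, with home function $b$. It has one entry for each key inserted during the epoch. An entry holds the key's hash value, a live bit, the length of its latest item, and a pointer to its tape. That item is stored at the start of the tape. Directory entries and tapes remain until the next rebuild. Each static cell $c$ also has a \defn{gate bit}, which is set exactly when some live item in the buffer has static home $c$.

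To \defn{look up} $k$ in the buffer, scan the directory from $b(k)$ to the first vacancy. For each entry with static home $c(k)$, compare $k$ with the key on the entry's tape. Queries skip entries that are not live.

\begin{itemize}
\item \textbf{Query$(k)$.} If the gate bit at $c(k)$ is set, look up $k$ in the buffer, and return its item if it is live. Otherwise, search the static table.
\item \textbf{Insert$(x)$}, with key $k$. Look up $k$, and create a directory entry if it has none. Issue the request $(k,|x|)$ and write $x$ on the first $|x|$ entries of the tape. Record the length, and set the live bit and the gate bit.
\item \textbf{Delete$(k)$.} Find the item with a query. If it is in the static table, delete it there. Otherwise, clear its live bit and recompute the gate bit by scanning the directory from $b(k)$.
\end{itemize}

An update advances the rebuild counter before changing anything. A deletion does so after its query, which reveals the item's length. The global state consists of $N$, the live volume, the clock, the overflow pointer, and the rebuild counter. It takes $O(\log m)$ bits.

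\begin{lemma}\label{lem:epoch}
Condition on the initial value of the rebuild counter. In an epoch that starts with free space $f$, a negative query has expected travel $O(1)$. Every other operation on an item $x$ has expected travel $O(|x|m/f)$, excluding any rebuild.
\end{lemma}

\begin{proof}
The conditioning fixes the epochs, the static set, and the requests, independently of the hash function. Theorem~\ref{thm:static} bounds the work in the static table, since $m'-\Vol(S)\ge f/2$. It remains to bound the work in the buffer when $N>0$. By Lemma~\ref{lem:schedule}, Theorem~\ref{thm:tapes} applies.

Let $k$ be the key of the operation, and let $\Lambda$ be the number of slots in its directory scan. Then $\E[\Lambda]=O(1)$, even after conditioning on the homes of any two keys. Indeed, a maximal run of $s$ occupied directory entries is home to at least $s-2$ of the other keys, while the expected number is at most $2\alpha s$. A Chernoff bound and a union bound over the $s$ runs containing $b(k)$ give an exponential tail.

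Let $Y$ be the set of keys in the directory other than $k$, and let $\ell_y$ be the tape length of $y\in Y$. Define
\[
\Xi=\sum_{y\in Y}\ind[c(y)=c(k)]\,\big(\Lambda+\sigma_y(\ell_y)\big).
\]
Each collision has probability $1/m'$. Conditioned on it, the hypotheses of Theorem~\ref{thm:tapes} hold for the pair $y,k$. Therefore
\[
\E[\Xi]=\frac1{m'}\sum_{y\in Y}O(\ell_y)=O(N/m)=O(1/P).
\]

Consider a query for a key with no live item in the buffer. It enters the buffer only if some $y\in Y$ has $c(y)=c(k)$, and it never reads the tape of $k$. Its travel in the buffer is $O(P\Xi)$, which has expectation $O(1)$.

Every other buffer operation on $x$ accesses at most the first $|x|$ entries of the tape of $k$. This includes an insertion's comparison with an older item of the same key, which reads only the key. Its travel is $O(P(\Lambda+\Xi+\sigma_k(|x|)))$, with expectation $O(P|x|)=O(|x|m/f)$.
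\end{proof}

\subsection{Putting the Bounds Together}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:em}]
Consider an operation with load factor at most $1-\eps$ before and after it. By Lemma~\ref{lem:schedule}, its epoch has $m/f\le2/\eps$. Lemma~\ref{lem:epoch} gives the claimed scan bounds apart from rebuilds, and Section~\ref{sec:prelim} converts travel into I/Os.

A rebuild has scan cost at most $m$. By Lemma~\ref{lem:rebuild}, it takes $O(m/B)$ expected I/Os for each fixed rebuild schedule. An update of $x$ causes a rebuild with probability $O(|x|/(\eps m))$, and a query never does. Rebuilds therefore add $O(|x|/\eps)$ to the expected scan cost of an update, and $O(|x|/(\eps B))$ to its expected I/Os.
\end{proof}

An insertion starts at $c(k)$. The position of that cell depends only on the key, the seed, and the types and lengths of earlier updates, so the table is anchored.

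\section{Lower Bounds}\label{sec:lower}

We work in the cell-probe model. The table has $m$ cells of $W$ bits each, including metadata, and a state of $g$ bits. It may read its state and its random seed for free, and may compute without restriction during an operation. We may assume that every operation probes at least one cell.

The table stores up to $n\le m$ items. Keys come from a universe of size at least $n^3$, and values are arbitrary $v$-bit strings. For a sufficiently small absolute constant $c_0$, we assume
\begin{equation}\label{eq:params}
nv\ge(1-\rho)mW,\qquad\rho\le c_0,\qquad g+\log m\le c_0v,\qquad g+1\le c_0\rho^2n.
\end{equation}
Both proofs use random inputs, so we may fix the seed.

\subsection{Positive Queries}

\begin{proposition}\label{prop:query}
Under~\eqref{eq:params}, in a table of $n$ random items, a query for a random stored key has expected scan cost $\Omega(m/(\rho n))$. This remains true after any number of earlier such queries.
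\end{proposition}

\begin{proof}
Choose keys and values independently and uniformly. The keys are distinct with probability at least $1-1/n$. Fix the indices of any earlier queries.

Partition the array into $s=\lceil2^{12}\rho^2n\rceil$ arcs of nearly equal length, and put $\mu=n/s$. Note that $2\le s\le\rho n$. Each arc has at most $(1+\rho)m/s$ cells, and hence at most $\gamma v$ bits, where $\gamma=(1+3\rho)\mu$.

\emph{Many arcs are overfull.} Fix a possible state $\omega$. The first probe of a query is now a function of its key. Let $N_I$ count the stored keys whose first probe is in arc $I$, and let
\[
X_\omega=\sum_I(N_I-\gamma)^+\ \ge\ \sum_I(N_I-\mu)^+-3\rho n.
\]
We have $N_I\sim\Bin(n,p_I)$ with $\sum_Ip_I=1$. The function $p\mapsto\E(\Bin(n,p)-\mu)^+$ is convex, since it is the Bernstein polynomial of a convex function. So~\eqref{eq:bin} gives
\[
\E[X_\omega]\ge s\sqrt\mu/8-3\rho n\ge5\rho n.
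\]
Changing one key changes $X_\omega$ by at most $1$. By the bounded-differences inequality, $\Pr[X_\omega<4\rho n]\le e^{-2\rho^2n}$. A union bound over the $2^g$ states shows that, with probability at least $3/4$, the keys are distinct and $X_\omega\ge4\rho n$ for every $\omega$. Fix such keys.

\emph{Many queries leave their arcs.} Say that a key \emph{escapes} if its query probes outside the arc of its first probe. Consider the value vectors for which the table has state $\omega$ and at most $\rho n$ keys escape. Each such vector is determined by:
\begin{itemize}
\item the contents of the arcs with $N_I>\gamma$, and the values of the keys whose first probes are in other arcs, which take at most $v(n-X_\omega)$ bits in total;
\item the escaping keys and their values, for which there are at most $((n+1)2^v)^{\rho n}\le2^{2\rho nv}$ possibilities.
\end{itemize}
So there are at most $2^{nv-2\rho nv}$ such vectors for each state. With probability at least $1-2^{g-2\rho nv}\ge3/4$, more than $\rho n$ keys escape.

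A random query thus escapes with probability at least $\rho/2$. This holds for each of the $m$ rotations of the partition. A query with scan cost $L$ escapes in at most $Ls$ rotations. Hence $\E[L]\ge\rho m/(2s)=\Omega(m/(\rho n))$.
\end{proof}

\subsection{Updates}

We delete a random batch of items and then insert a new batch. Suppose that the windows are short. Then the insertions reach only a small part of the array, and that part holds little information about the deleted values. So the old and new values together would fit in too few bits.

\begin{proposition}\label{prop:update}
Under~\eqref{eq:params}, every anchored table has amortized expected scan cost $\Omega(m/(\rho n))$ on some sequence of updates.
\end{proposition}

\begin{proof}
Let $d=\lceil16\rho n\rceil$. Insert $n$ items with independent uniform values, and then perform many rounds. Each round deletes a uniformly random set $Q$ of $d$ current keys. It then inserts, with fresh uniform values, the first $d$ keys of the universe that were absent when the round began.

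Let $\eta$ be a small absolute constant, and take $c_0$ much smaller than $\eta$, so that $d\le\eta m$. Call a round \emph{cheap} if its total scan cost is at most $\eta m$. We show that each round is cheap with probability at most $1/2$. This gives expected cost at least $\eta m/(4d)$ per update, as required.

Fix all earlier random choices except the current values $V=(V_1,\dots,V_n)$, which remain uniform. The array contents $A$ and the state at the start of the round are functions of $V$, and together they determine $V$. Let $V'$ be the new values. The first probes $p_1,\dots,p_d$ of the insertions do not depend on $Q$, because the table is anchored.

\emph{The region reached by insertions.} Put $\Delta=\lceil\eta m/d\rceil$. Let $\mathcal T$ be the family of sets
\[
\bigcup_{j=1}^d[p_j-r_j\Delta,\ p_j+r_j\Delta],\qquad r_j\in\mathbb Z_{\ge0},\quad\sum_jr_j\le2d.
\]
It has at most $\binom{3d}{d}\le8^d$ members, each with at most $d+4d\Delta\le9\eta m$ cells.

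Link two windows of the round if they share a cell. Let $T_0$ be the union of the connected components that contain an insertion window. Every window lies inside $T_0$ or is disjoint from it. In a cheap round, these components are arcs of total length at most $\eta m$, and each contains some $p_j$. Rounding their lengths up to multiples of $\Delta$ shows that $T_0\subseteq T$ for some $T\in\mathcal T$.

\emph{Most deleted values are predictable from outside the region.} For a fixed set $T$ of cells, let $A_{\bar T}$ denote the contents of $A$ outside $T$. Define
\[
\beta_i(T,V)=-\log\Pr[V_i\mid V_1,\dots,V_{i-1},A_{\bar T}],
\]
where the conditional probability is evaluated at the actual outcome. By the chain rule, $\sum_i\beta_i(T,V)$ is the logarithm of the number of value vectors consistent with $A_{\bar T}$. It is therefore at most $|T|W+g$.

Call $i$ \emph{heavy} for $T$ if $\beta_i(T,V)>v/4$. Since $mW\le2nv$, each $T\in\mathcal T$ has at most
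\[
4(9\eta mW+g)/v\le73\eta n
\]
heavy indices. Now fix $V$ and $V'$, which fixes $\mathcal T$ and all the heavy sets. Over the choice of $Q$, the probability that some $T\in\mathcal T$ has at least $d/4$ heavy indices in $Q$ is at most
\[
8^d\cdot2^d\,(73\eta)^{d/4}\le1/8,
\]
provided that $\eta$ is small enough. Call the round \emph{typical} if this event does not occur.

\emph{The encoding.} Fix $Q$. For a cheap, typical round, we encode $(V,V')$ by writing down:
\begin{enumerate}
\item the final contents of $T_0$ and the initial contents of all other cells, in $mW$ bits;
\item all windows, the state before each deletion, the final state, and a set $T\in\mathcal T$ containing $T_0$, in $O(d(g+\log m))$ bits;
\item for each $i\in Q$, a bit saying whether $i$ is heavy for $T$. If it is, we write $V_i$ in full. Otherwise we write the index of $V_i$ among the at most $2^{v/4}$ values whose conditional probability, as in the definition of $\beta_i$, is at least $2^{-v/4}$.
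\end{enumerate}
The third part takes at most $dv/2+2d$ bits.

The decoder computes $T_0$ and replays, in order, the deletions whose windows are disjoint from it. No other operation accesses cells outside $T_0$, so this yields the entire final array. Queries then recover $V'$ and every $V_i$ with $i\notin Q$. The decoder also knows $A_{\bar T}$, since $T_0\subseteq T$. It can therefore decode the values $V_i$ with $i\in Q$ in increasing order of $i$.

By~\eqref{eq:params}, $mW\le nv+2\rho nv\le nv+dv/8$. For small $c_0$, the whole encoding has at most
\[
nv+dv/8+dv/2+dv/8=(n+d)v-dv/4
\]
bits. Since $(V,V')$ is uniform on $(n+d)v$ bits, the round is cheap and typical with probability at most $2^{1-dv/4}$. It is therefore cheap with probability at most $1/8+2^{1-dv/4}\le1/2$.
\end{proof}

\subsection{Matching the Upper Bounds}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
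Use keys of $3\lceil\log m\rceil$ bits, so that an $\ell$-word item has room for a value of $v=\ell w-O(\log m)$ bits. Take $n=\lfloor(1-\eps)m/\ell\rfloor$ and $W=w+O(1)$. Then
\[
\frac{nv}{mW}\ge1-\eps-O\Big(\frac\ell m+\frac1w+\frac{\log m}{\ell w}\Big)=1-O(\eps).
\]
Let $\rho$ be a sufficiently large constant multiple of $\eps$. For small $c$, the hypotheses of the theorem imply~\eqref{eq:params}. Since $m/(\rho n)=\Theta(\ell/\eps)$, Propositions~\ref{prop:query} and~\ref{prop:update} give the two bounds.
\end{proof}

\paragraph{Very High Load Factors.}
Suppose $\eps<1/w$. Give each cell one more metadata bit, and use each stretch of $w+O(1)$ of these bits to simulate an additional cell. The simulated table always has $\Omega(m/w)$ free cells, and an interval of $L$ of its cells spans $O(L+w)$ real cells. So Theorem~\ref{thm:main} gives cost $O(|x|w)$ for updates and positive queries. Conversely, Theorem~\ref{thm:lower} can be applied at load factor $1-1/w$.

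For example, take $w=\Theta(\log m)$, $g=O(\log m)$, and $\log m\le\ell\le m/\log^4m$, with $m$ large. For every $\eps\le c$, the optimal scan cost of positive queries, and of updates in anchored tables, is
\[
\Theta\big(\ell\cdot\min\{1/\eps,\ w\}\big).
\]

\begin{thebibliography}{99}
\bibitem{AK} O. Amble and D. E. Knuth. Ordered hash tables. \emph{The Computer Journal}, 17(2), 1974.
\bibitem{BKK} M. A. Bender, B. C. Kuszmaul, and W. Kuszmaul. Linear probing revisited: Tombstones mark the demise of primary clustering. \emph{FOCS}, 2021. arXiv:2107.01250.
\bibitem{BKZ} M. A. Bender, W. Kuszmaul, and R. Zhou. Tight bounds for classical open addressing. \emph{FOCS}, 2024. arXiv:2409.11280.
\bibitem{Bloom} B. H. Bloom. Space/time trade-offs in hash coding with allowable errors. \emph{Communications of the ACM}, 13(7), 1970.
\bibitem{Cleary} J. G. Cleary. Compact hash tables using bidirectional linear probing. \emph{IEEE Transactions on Computers}, C-33(9), 1984.
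\bibitem{CKK} A. Conway, H. Koml\'os, and W. Kuszmaul. Catalan hashing: Efficient linear probing for variable-length items. arXiv:2611.05235, 2026.
\bibitem{Fan} L. Fan, P. Cao, J. Almeida, and A. Z. Broder. Summary cache: A scalable wide-area web cache sharing protocol. \emph{IEEE/ACM Transactions on Networking}, 8(3), 2000.
\bibitem{FKK} M. Farach-Colton, A. Krapivin, and W. Kuszmaul. Optimal bounds for open addressing without reordering. \emph{FOCS}, 2024. arXiv:2501.02305.
\bibitem{HKLWYZ} Y. Hu, W. Kuszmaul, J. Liang, S. Walzer, H. Yu, and R. Zhou. Quadratic probing revisited: Smoothed analysis and the fall of Robin Hood. arXiv:2607.13247, 2026.
\bibitem{Jin} C. Jin. Memory reallocation with polylogarithmic overhead. arXiv:2602.15417, 2026.
\bibitem{Knuth} D. E. Knuth. Notes on ``open'' addressing. Unpublished memorandum, 1963.
\bibitem{KKW} A. Krapivin, W. Kuszmaul, and Y. Wang. Linear probing with non-greedy insertions. arXiv:2607.17494, 2026.
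\bibitem{Peterson} W. W. Peterson. Addressing for random-access storage. \emph{IBM Journal of Research and Development}, 1(2), 1957.
\bibitem{Takacs} L. Tak\'acs. \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, 1967.
\bibitem{Thorup} M. Thorup. String hashing for linear probing. \emph{SODA}, 2009.
\bibitem{WYZ} Z. Wei, K. Yi, and Q. Zhang. Dynamic external hashing: The limit of buffering. \emph{SPAA}, 2009. arXiv:0811.3062.
\bibitem{Zamir} O. Zamir. Locality in open addressing hash tables. Preprint, 2026.
\end{thebibliography}

\appendix
\section{Rebuilding with a Small Cache}\label{app:rebuild}

Like the rebuild of~\cite{CKK}, ours uses temporary space that is released afterwards. Unlike theirs, it never needs to hold a run of the table in cache.

\begin{lemma}\label{lem:rebuild}
Fix the rebuild schedule. Under the cache assumption of Corollary~\ref{cor:em}, a rebuild takes $O(m/B)$ expected I/Os for every $B\le m$, using $O(m)$ temporary words.

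Alternatively, it can be done with $O(f+\sqrt m\log m)$ temporary words with high probability, where $f$ is the free space at the start of the epoch that is ending. The I/O bound then holds for every $B\le\sqrt m$.
\end{lemma}

\begin{proof}
A \emph{pass} makes $O(m)$ moves of tagged words among $O(1)$ stacks, and takes $O(m/B)$ I/Os. A constant number of passes suffices to reverse or rotate a list, to merge two lists of items sorted by hash, or to remove or insert the buffer slots. We also use two conversions.

\emph{Nesting} turns a list of items in hash order into the layout of Section~\ref{sec:static}. One pass finds the cell $e$. After a rotation, a second pass carries out the sweep that defines the layout.

\emph{Flattening} is the inverse. Start at an empty cell and sweep from right to left, pushing words onto a stack. On reaching the first cell of a group, that group is on top of the stack, because the groups nested in it have already been removed. Move it to the output. Groups come out in cyclically decreasing order of home, so a few more passes give the items in hash order. By keeping the end positions of unfinished groups on another stack, we also learn $R_c$ when the sweep is at $c$.

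The rebuild has three stages.

\emph{1. Extract the buffer.} Copy the directory, starting after a vacancy, and sort it into cyclic hash order by insertion sort. Entries move only within their runs. Run lengths have exponential tails, so the expected work is $O(N)$. Then copy the live items from their tapes in hash order. The homes are visited in order, so by Theorem~\ref{thm:tapes} the expected travel is
\[
O\Big(m+P\sum_y\E[\sigma_y(\ell_y)]\Big)=O(m).
\]

\emph{2. Build the new layout.} Flatten the static table, discard dead items, merge in the extracted items, and apply the pending update. Compute the new values of $N$ and $m'$, and nest the list. The hash order does not depend on $m'$.

\emph{3. Set the filter counters.} Clear the counters, and keep these metadata bits in place while words move. Flatten the new layout. When group $c$ is removed from the stack, we have its keys and $R_c$, so we can register its items. Then nest the list again and insert an empty buffer, with all gate bits clear.

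Registering an item at level $j$ takes travel $O(u_j)$ from the position of the sweep. To count these items, cut the static table into $O(m/t_j)$ intervals of length at most $t_j/3$. The group of a registered item is unfinished at the end of its interval. As in the proof of Theorem~\ref{thm:static}, Lemma~\ref{lem:unfinished} and Cauchy--Schwarz bound the expected number of registered items per interval by $O(j\sqrt{t_j})$. The total expected travel is thus
\[
O\Big(\sum_j\frac{m}{t_j}\cdot j\sqrt{t_j}\cdot u_j\Big)=O\Big(m\sum_jj2^{-j}\Big)=O(m).
\]
This proves the first claim.

For the second claim, note that the passes move words without duplicating them. Store each stack as a list of pages of $\lceil\sqrt m\rceil$ cells, keep one spare page per stack, and reuse pages of the array once they have been read. At the end, permute the pages into place. This needs $O(1)$ additional pages and a page table of $O(\sqrt m)$ words. It adds $O(\sqrt m)$ I/Os, which is $O(m/B)$ for $B\le\sqrt m$.

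The remaining temporary data are the $O(f)$ words extracted from the buffer and the stack of end positions. The height of that stack is the number of groups unfinished at some cell. Cover the circle by $O(1)$ intervals of length at most $m'/3$, one of which ends at that cell. Lemma~\ref{lem:unfinished} and a union bound over cells show that the height is $O(\sqrt m\log m)$ with high probability.
\end{proof}

\end{document}
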